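\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}

\title{Non-stationary nucleation: the model with explicit vapor molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate of nucleation is determined for an embryo which exchanges molecules with an ideal vapor of Brownian particles. All histories of growth and all density profiles are included. For every barrier the rate is proved to lie between the rate with quasi-stationary diffusion and the classical rate, so depletion creates no additional activation barrier. For a high capillary barrier an explicit formula is proved, with an error of the order of the inverse barrier height. For a dilute vapor and an arbitrary barrier the first non-stationary correction is found. It increases the rate and is given by the square root of the Becker--D\"oring operator.
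\end{abstract}

\section*{Introduction}

This paper takes up a problem posed by Kurasov \cite{K1,K2}: to find the rate of nucleation when the embryo disturbs the vapor from which it grows. The classical theory of Becker and D\"oring \cite{BD} and Zeldovich \cite{Z} keeps the vapor uniform and gives
$$
J\approx N_{eq}\,e^{-F_c}\,Z\,W_c .
$$
Here $F_c$ is the barrier in thermal units, $N_{eq}$ is a normalizing factor, $Z=(|F''(\nu_c)|/2\pi)^{1/2}$, and $W_c$ is the rate of attachment at the critical size $\nu_c$. The usual allowance for diffusion puts the stationary diffusion resistance in series with the resistance of the surface, as in the work of Collins and Kimball \cite{CK}. We call the result the quasi-stationary rate.

There is no agreement on what a non-stationary profile does to this rate. In \cite{K2} it raises the barrier, and the rate is estimated by optimizing over a time of formation. The sum over all trajectories is left there as an open task. Borysenko \cite{Bor} obtained rates which can exceed the quasi-stationary one by many orders of magnitude. Russell \cite{Rus} and Kelton \cite{Kel} coupled the embryo to one shell of molecules. Peters \cite{Pet} used the full diffusion equation and found the separatrix between growth and decay. Lutsko and Dur\'an-Olivencia \cite{LD,DO} reduce fluctuating hydrodynamics to a few parameters of the profile. The closest work is that of Kuipers and Barkema \cite{KB}. They described the memory caused by returning molecules, argued by scaling that it accelerates nucleation, and left the calculation with a barrier open.

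We treat the joint motion of the embryo and of all the molecules, without a closure, and prove three results.
\begin{enumerate}
\item For all values of the parameters the rate lies between the quasi-stationary and the classical rates (Theorem 1).
\item For a high barrier $W_c$ has to be replaced by an explicit coefficient $\Omega$. For a given substance the relative error is $O(1/F_c)$, while the non-stationary correction has the order $F_c^{-1/4}$ (Theorem 2).
\item For any barrier, however low or irregular, the first correction in a dilute vapor has a closed form (Theorem 3).
\end{enumerate}

The coefficient $\Omega$ is the one suggested by the unstable-mode prescription of Langer \cite{Lan} and of Grote and Hynes \cite{GH}, and that idea is theirs. The prescription linearizes the dynamics at the saddle and gives no error estimate, so it cannot show that a small memory term dominates what has been neglected. Theorem 2 proves this for the particle system. Theorems 1 and 3 lie outside the saddle-point method. Our tools are the Dirichlet and Thomson principles \cite{BH} and the Wiener--It\^o expansion \cite{LP,Nua}.

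\section{Necessity of a molecular approach}

In \cite{K2} the $\nu_c$ molecules of the critical embryo are taken during a time $T$ from an initially uniform region of radius $(4DT)^{1/2}$, where $D$ is the diffusion coefficient. But the initial density also fluctuates, and embryos which succeed are more likely to start in a rich environment. To decide between these effects one has to keep the positions of the molecules among the variables.

Let $n$ be the density far from the embryo, $v_l$ the volume per molecule in the liquid, and $\varphi=nv_l$. The embryo is a sphere at rest with $\nu\in\{1,\dots,N\}$ molecules, $N\ge3$, and radius $R_\nu=(3v_l\nu/4\pi)^{1/3}$. Its equilibrium distribution is $p_\nu=N_{eq}e^{-F(\nu)}$.

We label a vapor molecule by $s\ge0$, defined as $n$ times the volume between the surface of the embryo and the concentric sphere through the molecule. The undisturbed vapor is then a Poisson process $\eta$ of unit intensity on the half-line. The distance of the molecule from the center is $R_1r$, where
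$$
r=r_\nu(s)=(\nu+s/\varphi)^{1/3}.
$$
Brownian motion has the generator $\partial_s\kappa_\nu\partial_s$, with
$$
\kappa_\nu=3\varphi w\,r^4,\qquad w=4\pi DnR_1=3\varphi D/R_1^2 .
$$
We shall use the relations
\begin{equation}\label{geom}
ds=3\varphi r^2dr,\qquad \kappa_\nu\partial_s=wr^2\partial_r,\qquad
\int_0^\infty\frac{ds}{\kappa_\nu}=\frac1{w_\nu},\qquad w_\nu=w\nu^{1/3}.
\end{equation}
Thus $w_\nu=4\pi DnR_\nu$ is the stationary diffusion flow.

The molecules move independently. At $s=0$ they are reflected or attached, according to the radiation boundary condition. The mean rate of attachment in the undisturbed vapor is $W_\nu$. An embryo of size $\nu+1$ emits a molecule at $s=0$ with the rate $p_\nu W_\nu/p_{\nu+1}$. In both events the other molecules keep their labels, which means that the moving surface displaces the vapor without compressing it.

This dynamics is reversible with respect to $p_\nu$ times the Poisson law. Let $\E$ be the Poisson average and put
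$$
\nabla_sG(\eta)=G(\eta+\delta_s)-G(\eta),\qquad B_sG=-\partial_s\nabla_sG,
$$
$$
A_\nu f=f_{\nu+1}-f_\nu-\nabla_0f_\nu .
$$
The Dirichlet form of the dynamics, for functions $f_\nu(\eta)$ with constant $f_1$ and $f_N$, is
\begin{equation}\label{form}
\mathcal D(f)=\sum_{\nu=1}^{N-1}p_\nu W_\nu\,\E(A_\nu f)^2
+\sum_{\nu=2}^{N-1}p_\nu\int_0^\infty\kappa_\nu\,\E(B_sf_\nu)^2\,ds .
\end{equation}
As usual, the size $1$ is kept in equilibrium with the undisturbed vapor and embryos of size $N$ are removed. For a reversible process the stationary flow between two such boundaries is the capacity \cite{BH}. We therefore define the rate of nucleation as
\begin{equation}\label{J}
J=\inf\{\mathcal D(f):\ f_1=0,\ f_N=1\}.
\end{equation}
The infimum is over polynomials in the variables $\int g\,d\eta$, with $g$ smooth and compactly supported in $[0,\infty)$.

The classical and the quasi-stationary rates are
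$$
\frac1{J_{cl}}=\sum_{\nu=1}^{N-1}\frac1{p_\nu W_\nu},\qquad
\frac1{J_{qs}}=\sum_{\nu=1}^{N-1}\frac1{p_\nu V_\nu}.
$$
Here $1/V_\nu=1/W_\nu+1/w_\nu$ for $\nu\ge2$. We put $V_1=W_1$, because the vapor at the lower boundary is held undisturbed.

\section{Estimates for the rate}

Every square-integrable $G(\eta)$ is a sum $\sum_kI_k(G_k)$ of multiple Wiener--It\^o integrals with symmetric kernels, and \cite{LP}
\begin{equation}\label{chaos}
\E G=G_0,\qquad \E G^2=\sum_k k!\,\|G_k\|^2,\qquad
\nabla_sG=\sum_k k\,I_{k-1}(G_k(s,\cdot)).
\end{equation}
The norms are those of $L^2(ds)$ in each variable. The same formulas hold for a Gaussian white noise $\xi$, with $\nabla_s$ the Malliavin derivative \cite{Nua}. Since (\ref{form}) depends only on the kernels, we may and shall calculate with the white noise. This replacement is exact. For $X=\xi(h)=I_1(h)$ the rules are
\begin{equation}\label{ibp}
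\begin{gathered}
\nabla_s\Phi(X)=h(s)\Phi'(X),\\
\E\Big[\Phi(X)\int h(s)\nabla_sG\,ds\Big]=\E\big[(X\Phi(X)-\|h\|^2\Phi'(X))\,G\big].
\end{gathered}
\end{equation}

The diffusion part of (\ref{form}) is the second quantization of the form $\int\kappa_\nu g'^2ds$, and polynomials are a core for it. Also $\nabla_0G=\int B_sG\,ds$, so that $\E(\nabla_0G)^2\le w_\nu^{-1}\int\kappa_\nu\E(B_sG)^2ds$. Hence any square-integrable functions with a finite diffusion part may be used in (\ref{J}).

Trial functions bound $J$ from above. For lower bounds we use currents. A \emph{unit current} consists of random variables $j_\nu$ ($1\le\nu<N$) with $\E j_\nu=1$ and random functions $U_\nu(s)$ ($1<\nu<N$) such that, for all polynomials $G$ and $1<\nu<N$,
\begin{equation}\label{cont}
\E\big[(j_\nu-j_{\nu-1})G+j_\nu\nabla_0G\big]=\int_0^\infty\E[U_\nu(s)B_sG]\,ds .
\end{equation}
This is the equation of continuity: $j$ is the flow along the axis of sizes and $U$ is the flow of molecules toward the embryo. The resistance of the current is
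$$
\mathcal R=\sum_{\nu=1}^{N-1}\frac{\E j_\nu^2}{p_\nu W_\nu}
+\sum_{\nu=2}^{N-1}\int_0^\infty\frac{\E U_\nu^2}{p_\nu\kappa_\nu}\,ds .
$$
Let $\mathcal R<\infty$, let $f_1=0$, and let $f_N=q$ be a constant. Summation by parts and (\ref{cont}) give
$$
\sum_\nu\E[j_\nu A_\nu f]+\sum_\nu\int\E[U_\nu B_sf_\nu]\,ds=q .
$$
By the Cauchy--Schwarz inequality $q^2\le\mathcal R\,\mathcal D(f)$, so $1/J\le\mathcal R$. The same identity shows that the residual
$$
\mathcal G=\sum_\nu\frac{\E(j_\nu-p_\nu W_\nu A_\nu f)^2}{p_\nu W_\nu}
+\sum_\nu\int\frac{\E(U_\nu-p_\nu\kappa_\nu B_sf_\nu)^2}{p_\nu\kappa_\nu}\,ds
$$
equals $\mathcal R-2q+\mathcal D(f)$. Since $\mathcal D(f)-2q\ge q^2J-2q\ge-1/J$, we have
\begin{equation}\label{two}
\mathcal R-\mathcal G\le\frac1J\le\mathcal R .
\end{equation}

The simplest choices already give a general result. Functions $f_\nu$ independent of the vapor reduce (\ref{form}) to the classical form, whose minimum is $J_{cl}$. The choice $j_\nu=U_\nu=1$ satisfies (\ref{cont}) and has $\mathcal R=1/J_{qs}$ by (\ref{geom}).

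Next, write every kernel of $f$ as a function of the variables $s_i/\varphi$, and apply (\ref{chaos}) to $A_\nu f$ and $B_sf_\nu$. Each of the $k$ integrations in the term of order $k$ gives a factor $\varphi$. The remaining integration, $\int\kappa_\nu(\partial_s\,\cdot)^2ds=w\int r^2(\partial_r\,\cdot)^2dr$, does not contain $\varphi$. Thus $\mathcal D=\sum_k\varphi^k\mathcal D_k$, with nonnegative forms $\mathcal D_k$ independent of $\varphi$. We have proved the following.

\begin{theorem}
For all $N\ge3$ and all positive $p_\nu,W_\nu,w,\varphi$,
$$
J_{qs}\le J\le J_{cl}.
$$
At fixed $p_\nu,W_\nu,w$ the rate $J$ is a nondecreasing function of $\varphi$.
\end{theorem}

The relaxation time of the profile is proportional to $R_1^2/D=3\varphi/w$. So at a given stationary supply of molecules a slower profile never hinders nucleation.

\section{The model with a high barrier}

Now take the capillary free energy and the free-molecular law of attachment,
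\begin{equation}\label{cap}
\begin{gathered}
F(\nu)=a\nu^{2/3}-b\nu,\qquad W_\nu=W_c(\nu/\nu_c)^{2/3},\qquad \nu_c=(2a/3b)^3,\\
a\ge1,\qquad 0<b\le b_0,\qquad \varphi\le1,\qquad N\ge2\nu_c .
\end{gathered}
\end{equation}
Here $b=\ln(n/n_\infty)$, with $n_\infty$ the density of the saturated vapor. Then $F_c=b\nu_c/2$ and
$$
\gamma=-F''(\nu_c)=\frac b{3\nu_c}=\frac{b^2}{6F_c},\qquad Z=\sqrt{\gamma/2\pi}.
$$
In this section $F_c$ is large, and all constants $C$, $c$, $O(\cdot)$ depend only on $b_0$. We have $cF_c\le\nu_c\le CF_c^{3/2}$ and $cF_c^{-2}\le\gamma\le C/F_c$. The index $c$ marks values at $\nu_c$; in particular $p_c=N_{eq}e^{-F_c}$ and $r_c=\nu_c^{1/3}$. We write $r,\kappa$ for $r_{\nu_c}(s),\kappa_{\nu_c}(s)$.

Put $K=W_c/w_c$ and define $z>0$ and $\Omega$ by
\begin{equation}\label{z}
z^2\Big(\frac1K+\frac1{1+z}\Big)=\varphi b,\qquad
\frac1\Omega=\frac1{W_c}+\frac1{w_c(1+z)} .
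\end{equation}
The left side of the first equation increases from $0$ to $\infty$, so the root is unique. Since $z^2\le b_0(1+z)$, it is bounded. Consequently $1/w_c\le C/\Omega$ and $1\le W_c/\Omega\le1+K$.

\paragraph{The profile.} Let $h_0=\Omega/(w_c(1+z))$ and
$$
h(s)=h_0\frac{r_c}re^{-z(r/r_c-1)},\qquad
\psi(s)=-\frac{\kappa h'}\Omega=\frac{1+zr/r_c}{1+z}\,e^{-z(r/r_c-1)} .
$$
Using (\ref{geom}) and $z^2=\varphi b\,\Omega/w_c$, one checks that
$$
\psi(0)=1,\qquad 0\le\psi\le1,\qquad \psi'=-\gamma h,\qquad W_c(1-h_0)=\Omega,
$$
$$
m:=\gamma\|h\|^2=\frac{zh_0}{2(1+z)}<\frac12 .
$$
The bound $m<1/2$ makes all the estimates below uniform. Integration by parts gives $\int\kappa h'^2ds=\Omega(h_0-m)$, whence
\begin{equation}\label{energy}
W_c(1-h_0)^2+\int\kappa h'^2ds=\Omega(1-m),\qquad
\frac1{W_c}+\int\frac{\psi^2}\kappa\,ds=\frac{1-m}\Omega .
\end{equation}

Put $x=\nu-\nu_c$, $t=\sqrt\gamma\,x$, $X=\xi(h)$ and $\tau^2=(1-m)/\gamma$. Define
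$$
\theta(x)=\frac{e^{-(x+X)^2/2\tau^2}}{\sqrt{2\pi\tau^2}},\qquad
j(x)=\frac{\theta(x)}{\E\theta(x)},\qquad\text{where }\ \E\theta(x)=Ze^{-t^2/2}.
$$
The average $\E[\theta(x_1)\theta(x_2)]$ is the centered bivariate normal density with variances $1/\gamma$ and correlation $m$. Therefore
$$
\E[j(x_1)j(x_2)]=\frac1{\sqrt{1-m^2}}
\exp\Big(\gamma\,\frac{2mx_1x_2-m^2(x_1^2+x_2^2)}{2(1-m^2)}\Big),
$$
and in particular
$$
M(x):=\E j(x)^2=(1-m^2)^{-1/2}e^{mt^2/(1+m)} .
$$
For $|x|\le\nu_c$ the quantity $\gamma x$ is bounded. So for $|\beta_1|,|\beta_2|\le1$,
\begin{equation}\label{corr}
\begin{split}
\frac{\E[j(x+\beta_1)j(x+\beta_2)]}{M(x)}&=1+\frac{m\gamma x(\beta_1+\beta_2)}{1+m}+O(\gamma(1+t^2)),\\
\frac{\E[\theta(x+\beta_1)\theta(x+\beta_2)]}{Z^2e^{-t^2}M(x)}&=1-\frac{\gamma x(\beta_1+\beta_2)}{1+m}+O(\gamma(1+t^2)).
\end{split}
\end{equation}

\paragraph{Summation over the near-critical region.} This region is $\nu_-\le\nu\le\nu_+$, where $\nu_-=\lceil0.95\nu_c\rceil$ and $\nu_+=\lfloor1.05\nu_c\rfloor$. At its ends $t_\pm^2\ge cF_c$. Inside it $|F''/\gamma+1|\le1/10$. Since $x/\nu_c=t\sqrt{3/2F_c}$, Taylor's formula gives
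$$
p_\nu=p_ce^{t^2/2+\Delta},\qquad |\Delta|\le t^2/20,\qquad
\Delta=c_3t^3F_c^{-1/2}+O(t^4/F_c),
$$
with a numerical constant $c_3$. The ratios $W_\nu/W_c$ and $\kappa_\nu/\kappa=(1+x/r^3)^{4/3}$, and their inverses, have the form $1+c_1tF_c^{-1/2}+O(t^2/F_c)$. Here $c_1$ is independent of $\nu$, and both $c_1$ and the remainder are bounded uniformly in $s$.

Let $\alpha=(1-m)/(1+m)\in[1/3,1]$ and $\delta\ge1/F_c$. We call a sequence \emph{$\delta$-regular} if
$$
T_\nu=e^{-\alpha t^2/2}\Big[1+F_c^{-1/2}P(t)+O\big(\delta(1+|t|)^Ce^{t^2/20}\big)\Big],
$$
where $P$ is an odd polynomial of degree at most $3$ with bounded coefficients. For such a sequence the sum over the region, with or without its end points, is
\begin{equation}\label{sum}
\sum T_\nu=\sqrt{2\pi/\alpha\gamma}\,\big(1+O(\delta)\big).
\end{equation}
Indeed, the remainder is summable because $\alpha/2-1/20\ge7/60$. In the other two terms, extending the sum to all integers and replacing it by an integral (Poisson summation) cause relative errors $O(e^{-cF_c})$. The odd term then vanishes.

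\paragraph{The lower bound.} Direct differentiation gives
$$
\partial_xj=\Big(\gamma x-\frac{x+X}{\tau^2}\Big)j=-\gamma\big(Xj-\|h\|^2\partial_Xj\big).
$$
By (\ref{ibp}) and $\psi'=-\gamma h$ it follows that
\begin{equation}\label{dj}
\E[G\,\partial_xj]=\E\Big[j\int\psi'\,\nabla_sG\,ds\Big]
=-\int(1-\psi)\,\E[j\,B_sG]\,ds .
\end{equation}
Take $j_\nu=j(x)$ in the region, and outside it keep $j_\nu$ equal to its value at the nearest end. Take
$$
U_\nu(s)=j(x)-(1-\psi(s))\int_{x-1}^xj(x')\,dx'\qquad(\nu_-<\nu\le\nu_+),
$$
and $U_\nu=j_\nu$ for the other sizes. Integrating (\ref{dj}) from $x-1$ to $x$ shows that (\ref{cont}) holds exactly.

For $\nu_-<\nu\le\nu_+$ formula (\ref{corr}) gives
$$
\E U_\nu^2=M(x)\Big[\psi^2+\psi(1-\psi)\frac{m\gamma x}{1+m}+O(\gamma(1+t^2))\Big].
$$
Use (\ref{energy}), the bound $\int ds/\kappa\le C/\Omega$, and the identity $(1-m)/\sqrt{1-m^2}=\sqrt\alpha$. The contribution of the size $\nu$ to $\mathcal R$ becomes $\sqrt\alpha\,T_\nu/(p_c\Omega)$, with a $(1/F_c)$-regular $T_\nu$. By (\ref{sum}) these terms add up to $(1+O(1/F_c))/(p_cZ\Omega)$.

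For the other sizes $\E j_\nu^2\le Ce^{t_\pm^2/3}$ and $1/V_\nu\le C\nu_c^{2/3}/\Omega$. Concavity of $F$ gives $F_c-F(\nu)\ge\frac9{20}t_\pm^2\,x/x_\pm$. Their total contribution is therefore at most
$$
\frac{C\nu_c^{5/3}}{p_c\Omega}\sum_\pm e^{-7t_\pm^2/60}\le\frac{Ce^{-cF_c}}{p_cZ\Omega}.
$$
Hence $J\ge1/\mathcal R\ge p_cZ\Omega\,(1-C/F_c)$.

\paragraph{The upper bound.} Take $f_\nu=\int_{-\infty}^x\theta(x')dx'$ in the region, $f_\nu=0$ below it and $f_\nu=1$ above it. In the region $\nabla_sf_\nu=h(s)\theta(x)$. For $\nu_-\le\nu<\nu_+$ we have $A_\nu f=\int_x^{x+1}\theta\,dx'-h_0\theta(x)$, and (\ref{corr}) gives
$$
\E(A_\nu f)^2=Z^2e^{-t^2}M(x)\Big[(1-h_0)^2-(1-h_0)\frac{\gamma x}{1+m}+O(\gamma(1+t^2))\Big].
$$
The diffusion term is $p_\nu Z^2e^{-t^2}M(x)\int\kappa_\nu h'^2ds$. Use (\ref{energy}), $W_c(1-h_0)=\Omega$ and $W_c\le(1+K)\Omega$. The contribution of the size $\nu$ to $\mathcal D(f)$ becomes $p_cZ^2\Omega\sqrt\alpha\,T_\nu$, where $T_\nu$ is $\delta$-regular with $\delta=1/F_c+K\gamma$. These terms add up to $p_cZ\Omega(1+O(\delta))$.

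Only the sizes $\nu_--1$ and $\nu_+$ remain. For all real $x$ we have $\E\theta(x)^2\le C\gamma e^{-2t^2/3}$. By Minkowski's inequality, $\E f_{\nu_-}^2$ and $\E(1-f_{\nu_+})^2$ are at most $Ce^{-2t_\pm^2/3}$. At these two sizes $p_\nu\le Cp_ce^{11t_\pm^2/20}$. Since $2/3>11/20$, their contribution is at most
$$
Cp_cW_ce^{-cF_c}\le Cp_cZ\Omega\,(1+K)\gamma .
$$
The two bounds together give the following.

\begin{theorem}
For every $b_0$ there is a constant $C$ such that, under the conditions (\ref{cap}), for $F_c\ge C$ and for all $D$ and $W_c$,
$$
-\frac C{F_c}\le\frac{J}{N_{eq}\,e^{-F_c}Z\,\Omega}-1\le C\,\frac{1+Kb^2}{F_c},
$$
where $\Omega$ is defined by (\ref{z}).
\end{theorem}

The same summation with $m=0$ gives $J_{qs}=p_cZ\,W_c(1+K)^{-1}(1+O(1/F_c))$. Hence
\begin{equation}\label{ratio}
\begin{split}
\frac J{J_{qs}}&=1+\frac{Kz}{1+K+z}+O\Big(\frac{1+Kb^2}{F_c}\Big)\\
&=1+\Big(\frac K{1+K}\Big)^{3/2}\sqrt{\varphi b}+O\Big(\varphi b+\frac{1+Kb^2}{F_c}\Big).
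\end{split}
\end{equation}
For a given substance and temperature $K$ is proportional to $R_c$, so $Kb$ is a constant. As $b\to0$ we have $F_c\propto b^{-2}$ and
$$
J/J_{qs}=1+\sqrt{\varphi b}+O(b).
$$
The non-stationary term has the order $F_c^{-1/4}$. Asymptotically it dominates the usual $O(1/F_c)$ corrections to the Zeldovich formula.

\section{The version for a dilute vapor}

Critical embryos often contain few molecules, and then the barrier cannot be replaced by a parabola. The volume fraction $\varphi$ is still small. We now fix $N$, $w$ and arbitrary positive $p_\nu,W_\nu$, and let
$$
\varepsilon=(3\varphi/w)^{1/2}=R_1/\sqrt D
$$
tend to zero. Constants in this section depend on the fixed quantities.

Consider vectors $(y_2,\dots,y_{N-1})$, completed by $y_1=y_N=0$, with the scalar product $\langle y,\tilde y\rangle=\sum p_\nu y_\nu\tilde y_\nu$. The quasi-stationary Becker--D\"oring operator $\Lambda$ is the positive definite self-adjoint operator with
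$$
\langle y,\Lambda y\rangle=\sum_{\nu=1}^{N-1}p_\nu V_\nu(y_{\nu+1}-y_\nu)^2 .
$$
Put $\Gamma=\Lambda^{1/2}$ and $u_\nu=1/p_\nu$ for $1<\nu<N$. With $\rho=(s/\varphi)^{1/3}$ we have
$$
ds=w\varepsilon^2\rho^2d\rho,\qquad \frac{ds}{\kappa_\nu}=\frac{\rho^2d\rho}{w\,r_\nu^4},\qquad
0\le\frac1{\rho^2}-\frac{\rho^2}{r_\nu^4}\le C\min(\rho^{-2},\rho^{-5}).
$$

\paragraph{The current.} Define
$$
y=\frac{e^{-\varepsilon\rho\Gamma}u}{w\rho},\qquad
Y_\nu=p_\nu\big[(1+\varepsilon\rho\Gamma)e^{-\varepsilon\rho\Gamma}u\big]_\nu,\qquad
g_\nu=p_\nu V_\nu(y_{\nu+1}-y_\nu).
$$
Then $Y_\nu(0)=1$ and $\partial_sY_\nu=-p_\nu(\Lambda y)_\nu=g_\nu-g_{\nu-1}$. Since $\E[\xi(g)G]=\int g\,\E\nabla_sG\,ds$, one integration by parts shows that
$$
j_\nu=1+\xi(g_\nu),\qquad U_\nu(s)=Y_\nu(s)+\xi(g_\nu)
$$
is a unit current. Its resistance is
$$
\mathcal R=\frac1{J_{qs}}+\sum_{\nu=1}^{N-1}\frac{\|g_\nu\|^2}{p_\nu V_\nu}
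+\sum_{\nu=2}^{N-1}\int\frac{Y_\nu^2-1}{p_\nu\kappa_\nu}\,ds .
$$
The first sum equals $\int\langle y,\Lambda y\rangle ds=\varepsilon\langle u,\Gamma u\rangle/2w$. In the second sum $|Y_\nu^2-1|\le C\varepsilon^2\rho^2$, so replacing $\rho^2/r_\nu^4$ by $\rho^{-2}$ costs $O(\varepsilon^2)$. After diagonalizing $\Gamma$, this sum becomes
$$
\frac\varepsilon w\langle u,\Gamma u\rangle\int_0^\infty\frac{(1+v)^2e^{-2v}-1}{v^2}\,dv
=-\frac{3\varepsilon}{2w}\langle u,\Gamma u\rangle .
$$
Therefore
\begin{equation}\label{Rdil}
\mathcal R=\frac1{J_{qs}}-\frac\varepsilon w\langle u,\Gamma u\rangle+O(\varepsilon^2).
\end{equation}

\paragraph{The residual.} By (\ref{two}) it remains to find $f$ with $\mathcal G=O(\varepsilon^2)$. The function $H_\nu(\rho)=\rho g_\nu$ is a fixed combination of decaying exponentials in $\varepsilon\rho$, so
$$
|H_\nu|+\varepsilon^{-1}|H_\nu'|\le Ce^{-c\varepsilon\rho}.
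$$
For $1<\nu<N$ write $r=r_\nu(s)$, $\tilde r=r_\nu(\tilde s)$, $r_0=\nu^{1/3}$, and define
$$
\hat y_\nu(s)=\int_s^\infty\frac{Y_\nu}{p_\nu\kappa_\nu}\,ds',\qquad
k_\nu(s,\tilde s)=\frac{H_\nu(r+\tilde r-2r_0)}{p_\nu w\,r\tilde r},\qquad
\hat g_\nu(s)=\frac{H_\nu(r-r_0)}r .
$$
Let $\hat y_\nu$ and $k_\nu$ vanish for $\nu=1,N$. Take
$$
f_\nu=q_\nu+\xi(\hat y_\nu)+\tfrac12I_2(k_\nu),\qquad
q_1=0,\quad q_{\nu+1}=q_\nu+\hat y_\nu(0)+\frac1{p_\nu W_\nu}.
$$
Because $Y_\nu=-p_\nu w\rho^2\partial_\rho y_\nu$, we have $|\hat y_\nu-y_\nu|\le C\min(\rho^{-1},\rho^{-4})$. The difference $|1/r-1/\rho|$ obeys the same bound, and $|r-r_0-\rho|\le C$. Integration with $ds=w\varepsilon^2\rho^2d\rho=w\varepsilon^2r^2dr$ then gives
\begin{equation}\label{small}
\|\hat y_\nu-y_\nu\|+\|\hat g_\nu-g_\nu\|+\|k_\nu\|=O(\varepsilon).
\end{equation}

Consider $j_\nu-p_\nu W_\nu A_\nu f$. Its constant term vanishes by the choice of $q_\nu$. Its first-order kernel is
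$$
g_\nu-p_\nu W_\nu\big(\hat y_{\nu+1}-\hat y_\nu-k_\nu(0,\cdot)\big),
$$
where $k_\nu(0,\cdot)=\hat g_\nu/(p_\nu w_\nu)$ for $\nu\ge2$. Without the hats this expression is zero, by the definition of $V_\nu$. So its norm is $O(\varepsilon)$ by (\ref{small}). The second-order kernel is a multiple of $k_{\nu+1}-k_\nu$ and also has the norm $O(\varepsilon)$.

Consider $U_\nu-p_\nu\kappa_\nu B_sf_\nu$. Its constant term vanishes by the choice of $\hat y_\nu$. By (\ref{geom}) its only kernel, as a function of $\tilde s$, is
$$
g_\nu-\hat g_\nu+\frac{H_\nu(\tilde r-r_0)-H_\nu(r+\tilde r-2r_0)+rH_\nu'(r+\tilde r-2r_0)}{\tilde r}.
$$
The difference $g_\nu-\hat g_\nu$ contributes $O(\varepsilon^2)$ to $\mathcal G$. The numerator of the fraction is at most $C\min(1,\varepsilon r)e^{-c\varepsilon\tilde r}$, so the fraction contributes at most
$$
C\int_1^\infty\frac{\min(1,\varepsilon r)^2}{r^2}\,dr\cdot
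\varepsilon^2\int_1^\infty e^{-2c\varepsilon\tilde r}d\tilde r=O(\varepsilon^2).
$$
Thus $\mathcal G=O(\varepsilon^2)$, and (\ref{two}) with (\ref{Rdil}) gives the following.

\begin{theorem}
Fix $N\ge3$ and positive $p_\nu,W_\nu,w$. As $\varphi\to0$,
$$
\frac1J=\frac1{J_{qs}}-\frac{\sqrt{3\varphi}}{w^{3/2}}\,\langle u,\Lambda^{1/2}u\rangle+O(\varphi).
$$
\end{theorem}

The coefficient $\langle u,\Lambda^{1/2}u\rangle$ is positive and is found by diagonalizing one tridiagonal matrix. Together with the monotonicity in Theorem 1, this shows that $J>J_{qs}$ strictly for every $\varphi>0$.

There are two checks. Near a parabolic top $u$ is approximately an eigenvector of $\Lambda$ with the eigenvalue $\gamma W_c/(1+K)$, and Theorem 3 then reproduces the square-root term in (\ref{ratio}). For $N=3$ the dimer either emits a molecule, at the rate $\mu=p_1W_1/p_2$, or absorbs one first. So
$$
J=p_2\mu\Big(1-\mu\int_0^\infty e^{-\mu T}S(T)\,dT\Big),
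$$
where $S(T)$ is the probability of no absorption up to the time $T$. The known transient \cite{CK}, $-\ln S=V_2T+2\varepsilon V_2^2\sqrt{T/\pi}/w+\dots$, gives the correction $-\varepsilon\sqrt{\mu+V_2}/(p_2w)$ to $1/J$, in agreement with Theorem 3.

\section{Discussion}

The theorems determine what the sum over trajectories proposed in \cite{K2} gives for an ideal Brownian vapor. Depletion lowers the classical rate by at most the factor $1+\max_\nu W_\nu/w_\nu$, so the additional barrier of \cite{K2} does not appear. The non-stationary part of the effect always increases the rate, as Kuipers and Barkema expected. In the range of Theorem 2, with $Kb^2\le F_c$, the increase is by a bounded factor. This excludes, in that range of the present model, an unlimited enhancement of the kind found in \cite{Bor}.

The nearly optimal current of Section 3 shows the mechanism. By (\ref{dj}) and symmetry at $x=0$, it carries the mean relative excess of density $-\gamma(\nu-\nu_c)h(s)$. The vapor is enriched below the critical size, undisturbed at it, and depleted above it. The same signs are known from the shell model \cite{Kel}. The embryo reaches the top of the barrier by consuming a fluctuation which was already present.

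The quantities which correspond to the time of formation and to the radius of the environment in \cite{K2} are the time $1/(\gamma\Omega)$ and the length $R_c/z=(D/\gamma\Omega)^{1/2}$. They are fixed by (\ref{z}) and contain no adjustable constant. We have not determined the distribution of the durations of individual trajectories.

The results concern an isothermal spherical embryo at rest and independent molecules which obey the diffusion equation. Heat release, interactions in the vapor and ballistic motion near the surface are not included. The constants in the error terms have not been evaluated, so Theorems 2 and 3 are asymptotic statements, while Theorem 1 holds for all parameters. In a typical vapor $\sqrt{\varphi b}$ is small, and the non-stationary profile is then unlikely to explain discrepancies with experiment of several orders of magnitude. The correction should be more visible in solutions, where $\varphi$ is larger and growth is limited by diffusion.

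\end{document}
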